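# On the topological type of symmetric products of arbitrary surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Blagojević–Grujić–Živaljević conjecture for all surfaces, of finite or infinite type, orientable or not: a surface is determined by any one of its symmetric products. This answers a question of Chernykh and Gugnin. It is enough to know the proper homotopy type of the symmetric product.

For orientable surfaces of infinite type we prove a topological Torelli theorem. Up to sign, every proper homotopy equivalence of symmetric products acts on fundamental groups as a homeomorphism of the surfaces does.

We also show that the smooth structure on a symmetric product does not depend on the Klein structure of the surface. This includes the open four-dimensional case.

## 1. Introduction

By a *surface* we mean a connected second-countable Hausdorff $2$-manifold without boundary. The $n$-th symmetric product of a surface $S$ is the space $SP^n(S)=S^{n}/\Sigma_n$ of unordered $n$-tuples $[x_1,\ldots,x_n]$. It is a manifold of dimension $2n$. A noncompact surface is homotopy equivalent to a wedge of circles, so the homotopy type of its symmetric product remembers only its first Betti number.

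Blagojević, Grujić and Živaljević [BGZ03, BGZ05] conjectured that a punctured Riemann surface is nevertheless determined by the topological type of $SP^n(S)$, and they proved some cases using the signature. Gugnin [Gu24] proved the conjecture. Chernykh and Gugnin [CG26, Theorem 5.3] extended it to non-orientable surfaces of finite type and asked whether it holds for surfaces of infinite type.

A surface of finite type is described by its orientability and two integers, and these can be read from the first Betti number and the Stiefel–Whitney classes of $SP^n(S)$. In infinite type there is a continuum of different surfaces, and their classification involves the topology of the space of ends. For a fixed $n\ge2$, all their symmetric products are homotopy equivalent and have one end. For planar surfaces they are even open subsets of $\mathbb C^n$. So one has to recover an arbitrary compact totally disconnected metrizable space from a one-ended manifold.

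We do this using intersection pairings with local coefficients. In finite genus, the rank of the pairing twisted by a character counts the ends near which the character is nontrivial. In infinite genus the ranks are infinite, and we use first-order deformations of the trivial character instead. In both cases we reconstruct the ends together with their relation to $H_1(S)$, which also leads to the Torelli theorem.

Several ingredients have predecessors. Exterior powers appear in the twisted cohomology of symmetric products in the work of Iwasaki and Kita [IK96]. Lemma 4.4 adapts Whitney's reconstruction of a graph from its edges [Wh32]. Section 5 uses Lusztig's signature of a family of flat bundles [Lu72], and Proposition 5.2 is a variant of a theorem of Fanoni, Hensel and Vlamis [FHV21].

## 2. Main results

A *Klein structure* on a surface is an atlas whose transition maps are locally holomorphic or antiholomorphic. Every surface has one, and it defines a smooth structure on $SP^n(S)$, see [CG26, Section 6].

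**Theorem 2.1.** *Let $S$ and $S'$ be arbitrary surfaces and $n\ge2$. The following are equivalent:*

*(a) $S$ and $S'$ are homeomorphic;*

*(b) $SP^n(S)$ and $SP^n(S')$ are diffeomorphic, for any Klein structures on $S$ and $S'$;*

*(c) $SP^n(S)$ and $SP^n(S')$ are homeomorphic;*

*(d) $SP^n(S)$ and $SP^n(S')$ are properly homotopy equivalent.*

The next theorem describes individual equivalences. Recall that $\pi_1(SP^n(S))=H_1(S;\mathbb Z)$ for $n\ge 2$. Let $E=E(S)$ be the space of ends of $S$. For a field $k$, the *support* of a class $\alpha\in H^1(S;k)$ is the closed set
$$\operatorname{supp}\alpha=\{e\in E\mid \alpha\text{ restricts nontrivially to every neighborhood of }e\}.$$

**Theorem 2.2.** *Let $S$ and $S'$ be surfaces of infinite type and $n\ge2$. Let $F\colon SP^n(S)\to SP^n(S')$ be a proper homotopy equivalence, and let $\varphi\colon H_1(S;\mathbb Z)\to H_1(S';\mathbb Z)$ be the induced isomorphism of fundamental groups.*

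*(a) There is a unique homeomorphism $\psi\colon E(S)\to E(S')$ such that $\operatorname{supp}\alpha'=\psi(\operatorname{supp}(\alpha'\circ\varphi))$ for all $\alpha'\in H^1(S';\mathbb Z_2)$. It maps the nonplanar ends onto the nonplanar ends, and the non-orientable ends onto the non-orientable ends.*

*(b) If $S$ is orientable, then $\varphi=\pm h_*$ for some homeomorphism $h\colon S\to S'$.*

*Remark 1.* Part (b) fails for some surfaces of finite type. If $S$ is the complement of $n$ points in $\mathbb C$, evaluation of monic polynomials at these points identifies $SP^n(S)$ with $(\mathbb C^*)^n$. The whole group $GL_n(\mathbb Z)$ acts on this space.

The implication (a)$\Rightarrow$(b) of Theorem 2.1 follows from the next result, which we prove in the Appendix.

**Theorem 2.3.** *For any surface $S$ and any $n$, the smooth structures on $SP^n(S)$ defined by two Klein structures are related by a diffeomorphism that is isotopic to the identity through homeomorphisms.*

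In [CG26] this is proved for closed surfaces, and for $n\ge3$ by Kirby–Siebenmann smoothing theory. The case of a noncompact surface and $n=2$ is posed there as a question.

*Example 1.* For a compact totally disconnected set $A\subset\mathbb C$, consider the domain $SP^n(\mathbb C-A)\subset\mathbb C^n$ of monic polynomials with no roots in $A$. For infinite $A$ all these domains are homotopy equivalent. By Theorem 2.1, two of them are homeomorphic if and only if the corresponding sets $A$ are homeomorphic.

Cartesian powers do not determine a manifold: the square of the Whitehead manifold is $\mathbb R^6$ [Gl60]. Symmetric powers do.

**Corollary 2.4.** *Let $M$ and $M'$ be connected manifolds without boundary. If $SP^n(M)\cong SP^n(M')$ for some $n\geq 1$, then $M\cong M'$.*

*Deduction from Theorem 2.1.* We may assume $n\ge2$. The manifolds have the same dimension $m$. For $m\le1$ the fundamental group suffices, and $m=2$ is Theorem 2.1.

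Let $m\ge3$. A tuple with exactly one coincidence has a neighborhood $\mathbb R^{m(n-1)}\times\operatorname{Cone}(\mathbb RP^{m-1})$, so it is not a manifold point. Such tuples are dense among the tuples with repetitions. Hence the manifold points are exactly the tuples of distinct points. A tuple with multiplicities $n_1,\ldots,n_s$ has a basis of conical neighborhoods. Their manifold parts have fundamental group $\prod\Sigma_{n_i}$, and the inclusions induce isomorphisms. So the order of this group is a topological invariant of the point. It equals $n!$ exactly on the diagonal copy of $M$. $\square$

## 3. Preliminaries

In Sections 3–5 the surfaces are noncompact unless stated otherwise, and $n\ge2$. We write $X=SP^n(S)$ and $H=H_1(S;\mathbb Z)$, and $p\colon S^n\to X$ is the projection. The field $k$ is either $\mathbb Z_2$ or $\mathbb Q$, and for $k=\mathbb Q$ the surfaces are assumed to be oriented. We put $V=H_1(S;k)$ and denote the intersection form on $V$ by $x\cdot y$.

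We fix a proper homotopy equivalence $F\colon X\to X'=SP^n(S')$, inducing $\varphi\colon H\to H'$. Primes refer to $S'$. In particular, $\alpha'=\alpha\circ\varphi^{-1}$ for $\alpha\in H^1(S;k)$.

### Ends

Call a compact connected subsurface $K\subset S$ *admissible* if each component of $S-\operatorname{int}K$ is noncompact and has one boundary circle. We call these components the *flares* of $K$. Every noncompact surface is exhausted by admissible subsurfaces, and $H_1(K)\to H_1(S)$ is injective. The sets of ends $E(N)$ of flares $N$ form a basis of clopen subsets of $E$.

Let $C(E,k)$ be the space of locally constant functions on $E$. Given $u\in C(E,k)$, choose $K$ such that $u$ takes a constant value $u_i$ on the ends of each flare $N_i$, and put
$$\partial u=\sum u_i[\partial N_i]\in V.$$
This class does not depend on $K$. The radical of the intersection form of $K$ is generated by the boundary circles, with the single relation that their sum is zero. Therefore $\partial$ identifies $C(E,k)/k$ with the radical $R\subset V$. For oriented $S$ the same is true over $\mathbb Z$.

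A proper line joining distinct ends $e_1,e_2$ has intersection number $\pm(u(e_1)-u(e_2))$ with $\partial u$. Its dual cohomology class has support $\{e_1,e_2\}$. By Poincaré duality, the classes with empty support are exactly the functionals $y\mapsto x\cdot y$ with $x\in V$. If a flare $N$ is planar, the image of its homology in $V$ is spanned by the classes $\partial 1_U$ for clopen $U\subset E(N)$.

An end is called planar, or orientable, if it has a neighborhood with this property.

**Lemma 3.1.** *An end $e$ is nonplanar if and only if $\{e\}$ is the support of some class. The non-orientable ends form the support of $w_1(S)$.*

*Proof.* If $e$ is nonplanar, take disjoint handles or Möbius bands converging to $e$, and a nonseparating circle in each of them. The class dual to the union of these circles has support $\{e\}$.

Conversely, suppose $\operatorname{supp}\alpha\subset\{e\}$. Then $\alpha(\partial1_U)=0$ for every clopen $U$, since either $U$ or its complement misses $e$. So $\alpha$ vanishes on every planar flare, and its support is empty if $e$ is planar. The second assertion is the definition. $\square$

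**Theorem A** (Kerékjártó, Richards [Ri63]). *Two noncompact surfaces with the same genus and the same orientability class are homeomorphic if and only if there is a homeomorphism of their spaces of ends matching the nonplanar ends and matching the non-orientable ends.*

The genus and the orientability class are determined by the mod $2$ intersection form. Its rank is twice the genus, with a crosscap counted as one half. The surface is orientable exactly when the form is alternating. It is orientable outside a compact set exactly when there is a class $c$ with $c\cdot x=x\cdot x$ for all $x$. In that case the remaining invariant, the parity of the number of crosscaps, is $c\cdot c$.

### Homology of symmetric products

**Theorem B** ([Ong03]). *The $n$-th symmetric product of a wedge of $m$ circles is homotopy equivalent to the $n$-skeleton of the torus $T^m$ with its standard cell structure.*

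Exhausting $S$ by subsurfaces of finite type, we see that the classifying map $X\to K(H,1)$ induces isomorphisms
$$H_j(X;k)\cong\Lambda^jV,\qquad j\le n.\tag{1}$$
The element $x_1\wedge\cdots\wedge x_j$ corresponds to $p_*(x_1\times\cdots\times x_j\times\mathrm{pt})$, and $F_*$ corresponds to $\Lambda^j\varphi$.

The following is the Stiefel–Whitney argument of [Gu24, CG26], in a form that applies to every noncompact surface.

**Lemma 3.2.** *The isomorphism $\varphi$ preserves $w_1$ and the mod $2$ intersection form.*

*Proof.* The group $H^i(X;\mathbb Z_2)$ is the dual of $H_c^{2n-i}(X;\mathbb Z_2)$, and the Wu class $v_i$ corresponds to the functional $Sq^i$. By Wu's formula, $F$ therefore preserves the Stiefel–Whitney classes. Clearly $w_1(X)=w_1(S)$ on $H$. It remains to prove that
$$\langle w_2(X),a\wedge b\rangle=w_1(a)w_1(b)+a\cdot b.$$

Represent $a,b$ by transverse loops, and choose distinct points $q_3,\ldots,q_n$ away from them. Consider the torus $j(s,t)=[a(s),b(t),q_3,\ldots,q_n]$. The differential of $p$ gives a bundle map
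$$a^*TS\oplus b^*TS\oplus\mathbb R^{2n-4}\to j^*TX,$$
which is an isomorphism wherever $a(s)\ne b(t)$. The number $w_2$ of the source bundle is $w_1(a)w_1(b)$. Near an intersection point the map is the Jacobian of $(z_1,z_2)\mapsto(z_1+z_2,z_1z_2)$, whose complex determinant $z_1-z_2$ has winding number $\pm1$. So each intersection point changes $w_2$ by one. $\square$

### Local coefficients

Let $A$ be a commutative ring. A character $\rho\colon H\to A^\times$ defines rank one local systems on $S$ and on $X$, both denoted by $\rho$. Put $\rho^\vee=\rho^{-1}w$, where $w=(-1)^{w_1}$. There are intersection pairings
$$H_1(S;\rho)\times H_1(S;\rho^\vee)\to A,\qquad H_n(X;\rho)\times H_n(X;\rho^\vee)\to A,$$
denoted by $\langle\ ,\ \rangle$. By the *radical* we mean the left kernel. A cycle that bounds a locally finite chain lies in the radical.

The second pairing is Poincaré dual to the cup product in compactly supported cohomology. Since $F$ preserves $w$, and preserves the twisted fundamental class up to sign, it preserves this pairing up to sign.

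The pullback $p^*\rho$ is the external tensor power of $\rho$. This identification is $\Sigma_n$-equivariant, as one sees at a point of the diagonal. So classes $x_i\in H_1(S;\rho)$ have a product $x_1\cdots x_n=p_*(x_1\times\cdots\times x_n)\in H_n(X;\rho)$.

**Lemma 3.3.** *With a sign depending only on $n$, we have*
$$\langle x_1\cdots x_n,\ y_1\cdots y_n\rangle=\pm\det\bigl(\langle x_i,y_j\rangle\bigr).$$

*Proof.* Choose the cycles in general position. An intersection point of the two products is given by a permutation $\sigma$ and points $q_i\in x_i\cap y_{\sigma(i)}$. The points $q_i$ are distinct, so $p$ is a local homeomorphism there. The local contribution is $\pm\operatorname{sgn}\sigma$ times the product of the contributions of the $q_i$. Summing gives the determinant. $\square$

## 4. Proof of the main results

Until the proof of Theorem 2.1, we assume that $S$ and $S'$ have infinite type. By Lemma 3.2 they have the same genus. For distinct ends $e_1,e_2$ consider the hyperplane
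$$R_{e_1e_2}=\{\partial u\mid u(e_1)=u(e_2)\}\subset R.$$
We call these hyperplanes *elementary*.

**Proposition 4.1.** *We have $\varphi(R)=R'$, and $\varphi$ induces a bijection between the elementary hyperplanes.*

We prove this separately for finite and infinite genus.

### Finite genus

Here $S=\bar S-E$ for a closed surface $\bar S$, and $E$ is infinite. We consider only admissible subsurfaces with planar flares. For a character $\rho\colon H\to\mathbb C^\times$, count the boundary circles of $K$ on which $\rho$ is nontrivial. This number does not decrease as $K$ grows. Let $t(\rho)\le\infty$ be its supremum.

**Lemma 4.2.** *If $\rho\ne1,w$, then the pairing on $H_1(S;\rho)$ has rank $r=t(\rho)-\chi(\bar S)$. Modulo radicals, the pairing on $H_n(X;\rho)$ is its $n$-th exterior power, up to sign. In particular, it has rank $\binom rn$.*

*Proof.* Take $K$ so large that $\rho$ and $\rho^\vee$ are nontrivial on it. Suppose that $K$ has $s$ boundary circles and that $\rho$ is nontrivial on $t$ of them. Then
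$$\dim H_1(K;\rho)=-\chi(K)=s-\chi(\bar S).$$
The radical is the image of the $(s-t)$-dimensional space $H_1(\partial K;\rho)$. This space injects, because $H_2(K,\partial K;\rho)\cong H^0(K;\rho w)=0$. So the rank on $K$ is $t-\chi(\bar S)$. The rank on $S$ is the supremum of these ranks.

The homology of $S$ with coefficients in $\rho$ or $\rho^\vee$ is concentrated in degree one. By the Künneth formula and transfer, $H_n(X;\rho)=\Lambda^nH_1(S;\rho)$, and similarly for $\rho^\vee$. Now apply Lemma 3.3. $\square$

*Proof of Proposition 4.1 in finite genus.* A class $\alpha\in H^1(S;k)$ defines a finitely additive measure $U\mapsto\alpha(\partial1_U)$ on the clopen subsets of $E$, with total mass zero. Since all ends are planar, its support is $\operatorname{supp}\alpha$. Every finitely supported measure of total mass zero arises from a linear combination of proper lines.

Write $|\alpha|\le\infty$ for the number of points in the support. Put $\rho=(-1)^\alpha$ if $k=\mathbb Z_2$, and $\rho=\exp\alpha$ if $k=\mathbb Q$. Then $t(\rho)=|\alpha|$. If $\rho$ is $1$ or $w$, then $|\alpha|=|\alpha'|=0$. Otherwise Lemma 4.2 gives
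$$\binom{|\alpha|-\chi(\bar S)}n=\binom{|\alpha'|-\chi(\bar S)}n.$$
Since $\chi(\bar S)\le2$, we obtain
$$|\alpha|=|\alpha'|\quad\text{whenever one of these numbers is at least }n+2.\tag{2}$$

We now remove this restriction. Let $\alpha$ have finite support and put $m=|\alpha'|$, which is finite by (2). Take a set $T$ of $m+2$ ends outside $\operatorname{supp}\alpha$. The measures on $T$ of total mass zero lift to an $(m+1)$-dimensional space of classes $\beta$. Each $\beta'$ has finite support by (2). Requiring this support to miss $\operatorname{supp}\alpha'$ imposes $m$ linear conditions, so there is a solution $\beta$ with nonempty support.

Adding such solutions for $n+2$ disjoint sets $T$, we get a class $\beta$ with $n+2\le|\beta|<\infty$ and
$$\operatorname{supp}\beta\cap\operatorname{supp}\alpha=\varnothing,\qquad \operatorname{supp}\beta'\cap\operatorname{supp}\alpha'=\varnothing.$$
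Applying (2) to $\beta$ and to $\alpha+\beta$ gives $|\alpha|=|\alpha'|$.

The subspace $R$ is the common kernel of the classes with $|\alpha|=0$. The elementary hyperplanes are the subspaces $R\cap\ker\alpha$ with $|\alpha|=2$. The proposition follows. $\square$

### Infinite genus

We first show that
$$\varphi(x)\cdot\varphi(y)=\pm\,x\cdot y\tag{3}$$
with a fixed sign, so that $\varphi(R)=R'$. For $k=\mathbb Z_2$ this is Lemma 3.2. For $k=\mathbb Q$, let $b_1,b_2\colon V\to V^*$ be the adjoints of the forms $x\cdot y$ and $\varphi(x)\cdot\varphi(y)$. By (1) and Lemma 3.3, $\Lambda^nb_1=\pm\Lambda^nb_2$. Both maps have infinite rank, so $b_i(x)=0$ exactly when $\Lambda^nb_i$ vanishes on $x\wedge\Lambda^{n-1}V$. Hence they have the same kernel $R$. The induced injections of $V/R$ have the same image on every $n$-dimensional subspace, and therefore, taking intersections, on every line. So $b_2=cb_1$ with $c^n=\pm1$, which proves (3).

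Now fix $\alpha\in H^1(S;k)$. Take $A=k[\varepsilon]/(\varepsilon^2)$ and $\rho=1+\varepsilon\alpha$, so that $\rho^\vee=1-\varepsilon\alpha$. For $Y=S$ or $Y=X$, reduction modulo $\varepsilon$ gives an exact sequence
$$H_j(Y;k)\xrightarrow{\ \varepsilon\ }H_j(Y;\rho)\to H_j(Y;k)\to H_{j-1}(Y;k).\tag{4}$$
For $j=1$ the last map is $\pm\alpha$. Thus a class in $V$ lifts to $H_1(S;\rho)$, or to $H_1(S;\rho^\vee)$, exactly when it lies in $\ker\alpha$.

Let $R_\alpha$ be the subspace of all $z\in R\cap\ker\alpha$ with the following property: for all $a_2,\ldots,a_n\in\ker\alpha$, the class $za_2\cdots a_n\in H_n(X;k)$ lifts to an element of the radical of $H_n(X;\rho)$. Everything in this definition is preserved by $F$, so
$$\varphi(R_\alpha)=R'_{\alpha'}.\tag{5}$$

**Lemma 4.3.** $R_\alpha=\{\partial u\mid u\text{ is constant on }\operatorname{supp}\alpha\}$.

*Proof.* Suppose that $u$ is constant on $\operatorname{supp}\alpha$. We may assume that the constant is zero. By compactness of the set $\{u\ne0\}$, the class $\partial u$ is a linear combination of classes $[\partial N]$ for flares $N$ with $\alpha|_N=0$. The local system is trivial on such a flare, so $N$ defines a locally finite twisted $2$-chain whose boundary lifts $[\partial N]$. Multiply this chain by twisted cycles lifting $a_2,\ldots,a_n$, and apply the proper map $p$. We obtain a locally finite chain in $X$ whose boundary lifts $[\partial N]a_2\cdots a_n$. Hence $\partial u\in R_\alpha$.

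Conversely, let $z=\partial u\in R_\alpha$ and $e_1,e_2\in\operatorname{supp}\alpha$. The intersection form has infinite rank on $\ker\alpha$. So we can choose $a_i,b_i\in\ker\alpha$, $2\le i\le n$, with $\det(a_i\cdot b_j)\ne0$. Choose lifts
$$\tilde z,\tilde a_i\in H_1(S;\rho),\qquad \tilde b_i\in H_1(S;\rho^\vee).$$
By assumption and by (4), the radical contains an element of the form
$$\xi=\tilde z\,\tilde a_2\cdots\tilde a_n+\varepsilon\zeta,\qquad\zeta\in H_n(X;k)=\Lambda^nV.$$
Take an admissible $K$ so large that its interior carries $\tilde z$ and all $\tilde a_i$, that $\zeta\in\Lambda^nH_1(K;k)$, and that $u$ is constant on the ends of each flare.

For $l=1,2$, the interior of the flare containing $e_l$ carries a loop $y_l$ with $\alpha(y_l)\ne0$. Let $\tau$ be a path joining the base points of these loops. As a chain with coefficients in $\rho^\vee$, the loop $y_l$ has boundary $\pm\varepsilon\alpha(y_l)$ times its base point, with the same sign for both loops. Hence, for a suitable sign,
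$$\tilde y=\frac{y_1}{\alpha(y_1)}-\frac{y_2}{\alpha(y_2)}\pm\varepsilon\tau$$
is a twisted cycle. Its reduction $y$ lies outside $K$. Therefore
$$\langle\tilde z,\tilde y\rangle=\pm\varepsilon\,(z\cdot\tau)=\pm\varepsilon\bigl(u(e_1)-u(e_2)\bigr),\qquad\langle\tilde a_i,\tilde y\rangle\in\varepsilon k.$$
Also $\langle\tilde z,\tilde b_j\rangle\in\varepsilon k$, because $z\in R$. Finally, $y$ is orthogonal to $H_1(K;k)$, so $\langle\zeta,yb_2\cdots b_n\rangle=0$ by Lemma 3.3. Applying that lemma again and using $\varepsilon^2=0$, we get
$$0=\langle\xi,\ \tilde y\,\tilde b_2\cdots\tilde b_n\rangle=\pm\varepsilon\bigl(u(e_1)-u(e_2)\bigr)\det(a_i\cdot b_j).$$
Thus $u(e_1)=u(e_2)$. $\square$

*Proof of Proposition 4.1 in infinite genus.* By Lemma 4.3, $R_\alpha$ is a hyperplane in $R$ exactly when $\operatorname{supp}\alpha$ consists of two points $e_1,e_2$, and then $R_\alpha=R_{e_1e_2}$. Every pair of ends is the support of a class. The proposition now follows from (5). $\square$

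### Reconstruction of the ends

The genus is now arbitrary.

**Lemma 4.4.** *There are a homeomorphism $\psi\colon E\to E'$ and a scalar $c\in k^\times$ such that*
$$\varphi(\partial u)=c\,\partial(u\circ\psi^{-1}),\qquad\operatorname{supp}\alpha'=\psi(\operatorname{supp}\alpha)\tag{6}$$
*for all $u\in C(E,k)$ and $\alpha\in H^1(S;k)$.*

*Proof.* *The first equality.* If $E$ has at most two points, then $E'$ has the same number of points, since $R\cong R'$, and any bijection works. Suppose that $E$ has at least three points.

Let $\delta_e$ denote evaluation at $e$. By Proposition 4.1, the isomorphism $R^*\to R'^*$ induced by $\varphi^{-1}$ matches the lines $k(\delta_{e_1}-\delta_{e_2})$ with the analogous lines for $E'$. So it gives a bijection between the two-element subsets of $E$ and of $E'$. Two distinct pairs meet exactly when the plane spanned by their lines contains a third such line. Three distinct pairs form a triangle exactly when their lines are linearly dependent. Both properties are therefore preserved.

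Fix $e_0\in E$. The images of the pairs $\{e_0,e\}$ meet pairwise and contain no triangle, so they have a unique common point $\psi(e_0)$. We obtain an injection $\psi\colon E\to E'$ and nonzero scalars $c_e$ with
$$\delta_e-\delta_{e_0}\ \longmapsto\ c_e\,(\delta_{\psi(e)}-\delta_{\psi(e_0)}).$$
The image of $\delta_{e_1}-\delta_{e_2}$ involves only two points, so all $c_e$ are equal. The map $\psi$ is onto, because every pair in $E'$ occurs as an image.

If $\varphi(\partial u)=\partial u'$, it follows that $u'\circ\psi=cu+\mathrm{const}$, where $c=c_e^{-1}$. So $\psi$ pulls back locally constant functions to locally constant functions. It is therefore continuous, and hence a homeomorphism. This proves the first equality.

*The second equality.* In finite genus it follows from the first, since $\operatorname{supp}\alpha$ is the support of the measure $\alpha|_R$.

Let the genus be infinite. By Lemma 4.3, distinct ends $e_1,e_2$ both lie in $\operatorname{supp}\alpha$ exactly when $R_\alpha\subset R_{e_1e_2}$. By (5), the equality therefore holds whenever one of the two supports has at least two points. By (3), it holds whenever one of them is empty. So classes with one-point support correspond to classes with one-point support. This settles the case where $E$ is a point.

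Suppose that $E$ has at least three points and $\operatorname{supp}\alpha=\{e\}$. Take $\beta$ supported on two other ends. The equalities for $\beta$ and $\alpha+\beta$ show that $\psi(e)\in\operatorname{supp}\alpha'$, as required.

Finally, let $E=\{e_1,e_2\}$, and let $W_i$ be the space of classes with support contained in $\{e_i\}$. The correspondence $\alpha\mapsto\alpha'$ maps $W_1\cup W_2$ onto $W_1'\cup W_2'$, and $W_1\cap W_2$ onto $W_1'\cap W_2'$. A subspace contained in a union of two subspaces lies in one of them. Hence the unordered pairs $\{W_1,W_2\}$ and $\{W_1',W_2'\}$ correspond, and we choose the bijection $\psi$ accordingly. $\square$

*Proof of Theorem 2.2(a).* Apply Lemma 4.4 with $k=\mathbb Z_2$. By Lemmas 3.1 and 3.2, $\psi$ matches the nonplanar ends and matches the non-orientable ends. If there are at least three ends, $\psi$ is unique because every pair of ends is a support. If there are two ends, one of them is nonplanar and so is a support, which again gives uniqueness. $\square$

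*Proof of Theorem 2.1.* In view of Theorem 2.3, only (d)$\Rightarrow$(a) needs proof. Compactness is a proper homotopy invariant, and a closed surface is determined by $H_1(S;\mathbb Z)=\pi_1(X)$. So let the surfaces be noncompact.

By Lemma 3.2 they have the same genus and the same orientability class. If $H$ is finitely generated, both have finite type. The rank of $H$ then determines the number of punctures, so they are homeomorphic. Otherwise both have infinite type, and we apply Theorem 2.2(a) and Theorem A. $\square$

## 5. Torelli theorem for orientable surfaces

In this section we prove Theorem 2.2(b). Orient $S$ and $S'$, and apply Lemma 4.4 with $k=\mathbb Q$. From now on $R\cong C(E,\mathbb Z)/\mathbb Z$ denotes the radical of the integral intersection form. Since $\varphi$ is an isomorphism over $\mathbb Z$, we may take $c=\pm1$ in (6).

We need the integral intersection form. When the genus is small compared with $n$, the untwisted pairing on $X$ vanishes, so we use a family of twisted pairings.

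For a closed Riemann surface $\bar S$ of genus $g\ge1$, let $J=\operatorname{Hom}(H_1(\bar S),U(1))$ be its Jacobian, viewed as the family of flat line bundles trivialized at a base point. The theta class $\theta\in H^2(J;\mathbb Z)=\Lambda^2H_1(\bar S;\mathbb Z)$ is $\pm\sum a_i\wedge b_i$ in a symplectic basis. So it determines the intersection form up to sign.

**Theorem C** ([Mat61]; [ACGH, Chapter VIII, §2]). *For a holomorphic line bundle $L$ on $\bar S$, the index bundle $H^0(\bar S;L\otimes\lambda)-H^1(\bar S;L\otimes\lambda)$, $\lambda\in J$, has rank $\deg L+1-g$ and first Chern class $-\theta$.*

**Lemma 5.1.** *The isomorphism $\varphi$ preserves the integral intersection form up to sign.*

*Proof.* In infinite genus this is (3), and in genus zero the form vanishes. Let $1\le g<\infty$. Since $H/R=H_1(\bar S)$, the map $\varphi$ identifies $J$ with $J'$. We must show that $\theta'=\pm\theta$.

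Choose an admissible $K$ with $m\ge2$ planar flares, and an end $e_i$ in each flare. Let $\rho$ be a character with values in the $m$-th roots of unity that factors through $H_1(\bar S-\{e_1,\ldots,e_m\})$ and has monodromy $\exp(2\pi\sqrt{-1}/m)$ around each $e_i$. By (6), $\rho'=\rho\circ\varphi^{-1}$ has the same description at the points $\psi(e_i)$, possibly with inverse monodromy.

For $\lambda\in J$, let $P_\lambda$ be the quotient of $H_1(S;\rho\lambda)$ by its radical. The rank computation in Lemma 4.2 shows that $P_\lambda\cong H_1(K;\rho\lambda)$. These spaces form a vector bundle $P$ over $J$. The characters are unitary, so $\sqrt{-1}$ times the intersection pairing is a nondegenerate Hermitian form on $P$.

By Lemma 4.2, $F$ induces an isomorphism $\Lambda^nP\cong\Lambda^nP'$ preserving the Hermitian forms up to sign. It is continuous in $\lambda$. Indeed, local frames are represented by twisted cycles with continuously varying coefficients on finitely many fixed simplices. The map $F$ takes such families to families of the same kind, and their intersection numbers are continuous.

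A Hermitian bundle splits into a positive and a negative subbundle, uniquely up to isomorphism. Let $\sigma\in K^0(J)$ be their difference for $\Lambda^nP$. We have shown that $\sigma'=\pm\sigma$.

To compute $\sigma$, choose a complex structure on $\bar S$ and let $\pi\colon C\to\bar S$ be the cyclic covering defined by $\rho$. It is totally ramified over the points $e_i$, and
$$\pi_*\mathcal O_C=\bigoplus_{j=0}^{m-1}L^{-j},\qquad\pi_*\Omega^1_C=\bigoplus_{j=0}^{m-1}\Omega^1_{\bar S}\otimes L^j,\qquad\deg L=1.$$
The deck group acts trivially on the homology of the discs around the ramification points and of their boundaries. So $P_\lambda$ is an eigenspace of this group in $H_1(C;\pi^*\lambda)\cong H^1(C;\pi^*\lambda)$. Its Hodge decomposition is
$$P_\lambda=H^0(\bar S;\Omega^1\otimes L^{m-j}\otimes\lambda)\oplus H^1(\bar S;L^{-j}\otimes\lambda),\qquad j=1\text{ or }m-1.$$
The summands are orthogonal and definite, of opposite signs. The other cohomology groups of these two line bundles vanish for degree reasons. By Theorem C, the two subbundles, which we denote by $P_1,P_2$, have ranks $g+m-2$ and $g$, and $c_1(P_1)=-c_1(P_2)=\pm\theta$.

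We have $\sigma=\pm\sum_l(-1)^l\Lambda^{n-l}P_1\otimes\Lambda^lP_2$. For a bundle $Q$ of rank $q$,
$$\sum_l c_1(\Lambda^lQ)\,t^l=t(1+t)^{q-1}c_1(Q).$$
It follows that
$$c_1(\sigma)=\pm2\theta\cdot\operatorname{coeff}_{t^{n-1}}\bigl((1+t)^{g+m-3}(1-t)^{g-1}\bigr).$$
The same formula holds for $S'$. The coefficient is a polynomial in $m$ of degree $n-1$. Since $E$ is infinite, we can choose $m$ so that it is nonzero. Hence $\theta'=\pm\theta$. $\square$

For a subsurface $N\subset S$, let $H(N)$ be the image of $H_1(N;\mathbb Z)$ in $H$. The following proposition is close to the description of the homological action of big mapping class groups in [FHV21]. We prove the form that we need.

**Proposition 5.2.** *Let $S,S'$ be noncompact oriented surfaces, $\varphi\colon H\to H'$ an isomorphism and $\psi\colon E\to E'$ a homeomorphism. Assume that:*

*(i) $\varphi$ preserves the intersection form;*

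*(ii) $\varphi(\partial u)=\partial(u\circ\psi^{-1})$ for all $u\in C(E,\mathbb Z)$;*

*(iii) for every flare $N\subset S$ and every $e\in E(N)$ there is a flare $M\subset S'$ with $\psi(e)\in E(M)$ and $H(M)\subset\varphi H(N)$, and the same holds for $\varphi^{-1},\psi^{-1}$.*

*Then $\varphi$ is induced by an orientation-preserving homeomorphism.*

*Proof.* We use a classical fact about a compact connected oriented surface $\Sigma$. Every automorphism of $H_1(\Sigma;\mathbb Z)$ that preserves the form and fixes the boundary classes is induced by a homeomorphism fixing $\partial\Sigma$. Indeed, its symplectic part is realized by [FM, Theorem 6.4]. What remains is a product of maps $x\mapsto x\pm(x\cdot a)z$, and these are realized by pushing a boundary circle $z$ along a loop $a$.

*1) One step.* Let $K\subset S$ be admissible, with flares $N_1,\ldots,N_r$. We construct an admissible $K'\subset S'$ with flares $N_i'$, and an orientation-preserving homeomorphism $h\colon K\to K'$ taking $\partial N_i$ to $\partial N_i'$, such that
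$$h_*=\varphi\ \text{ on }H(K),\qquad E(N_i')=\psi E(N_i),\qquad H(N_i')=\varphi H(N_i).\tag{7}$$

By (iii) and compactness of $E'$, there is an admissible $\Sigma\subset S'$ such that each of its flares $M_j$ satisfies
$$E(M_j)\subset\psi E(N_i),\qquad H(M_j)\subset\varphi H(N_i)$$
for some $i=i(j)$. Write $G(\cdot)$ for the image of $H(\cdot)$ modulo the radical. We have two orthogonal decompositions of a nondegenerate form:
$$H'/R'=\varphi G(K)\oplus\bigoplus_i\varphi G(N_i)=G(\Sigma)\oplus\bigoplus_jG(M_j).$$
The group $\varphi G(N_i)$ contains those $G(M_j)$ with $i(j)=i$ and is orthogonal to the others. Putting $G_i=\varphi G(N_i)\cap G(\Sigma)$, we get
$$\varphi G(N_i)=G_i\oplus\bigoplus_{i(j)=i}G(M_j),\qquad G(\Sigma)=\varphi G(K)\oplus\bigoplus_iG_i.$$
In particular, each $G_i$ is unimodular of finite rank.

Lift a symplectic basis of each $G_i$ to $\varphi H(N_i)$, and add the $\varphi$-images of standard curves on the handles of $K$. This gives a finite symplectic family $\mathbf c$ in $H'$ that projects to a basis of $G(\Sigma)$. Let $\mathbf c_0$ be a family of standard curves on the handles of $\Sigma$. Put $B=\sum_jH(M_j)$, which contains $R'$. Then
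$$H'=\langle\mathbf c_0\rangle\oplus B=\langle\mathbf c\rangle\oplus B,$$
and both sums are orthogonal.

Consider the isometry that sends $\mathbf c_0$ to $\mathbf c$ and fixes $B$. If $\Sigma_1\supset\Sigma$ is admissible and carries $\mathbf c$, this isometry preserves $H(\Sigma_1)$ and fixes the homology of the flares of $\Sigma_1$. By the classical fact, it is induced by a homeomorphism supported in $\Sigma_1$. Replace $\Sigma$ by its image under this homeomorphism. The sets $E(M_j)$ and the groups $H(M_j)$ do not change, and $\mathbf c$ is now carried by disjoint handles of $\Sigma$.

The complement of these handles in $\Sigma$ is planar. Draw $r$ disjoint circles in it, the $i$-th of which cuts off exactly the handles belonging to $G_i$ and the circles $\partial M_j$ with $i(j)=i$. These circles bound an admissible subsurface $K'$. Choose $h$ matching the standard curves and the boundary circles. By construction and by (ii), the first two equalities of (7) hold.

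Moreover, $H(N_i')\subset\varphi H(N_i)$, with equality modulo $R'$. For any flare $N$, the group $H(N)\cap R$ consists of the classes $\partial u$ with $u=0$ outside $E(N)$, as one sees by intersecting with proper lines that miss $N$. So by (ii) the two groups also have the same intersection with $R'$. This proves (7).

*2) Iteration.* Suppose that $S$ has at least two ends, and start with $r\ge2$. Then $H_1(N_i)\to H$ is injective. Regard $\operatorname{int}N_i$ and $\operatorname{int}N_i'$ as surfaces with one additional planar end, and extend $\psi$ by matching these ends. By (7), the restriction of $\varphi$ again satisfies (i)–(iii).

Apply step 1 to each of these pairs, in the opposite direction. Use an arbitrarily large admissible subsurface of $\operatorname{int}N_i'$, one of whose flares is a collar of $\partial N_i'$. By (7), the corresponding flare in $\operatorname{int}N_i$ is planar and has only the additional end, so it is also a collar. Extending across the collars, we extend $h$ to larger admissible subsurfaces that still satisfy (7).

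Continue in this way, alternating directions so as to exhaust both surfaces. The union of the maps $h$ is a homeomorphism inducing $\varphi$.

*3) One end.* If $S$ has one end, remove a point from each surface. The new homology group is $H\oplus\mathbb Zz$, where $z$ generates the radical. Extend $\varphi$ by $z\mapsto z'$, so that (i) and (ii) hold. Condition (iii) is clear at the puncture. At the original end, the group $H(N)$ of a sufficiently small flare is the orthogonal complement of a finite set of classes. Every such complement contains $H(M)$ for some flare $M$ around this end, so (iii) holds there too. Apply step 2 and fill in the punctures. $\square$

*Proof of Theorem 2.2(b).* By Lemma 5.1, we can orient $S'$ so that (i) holds. Replacing $\varphi$ by $-\varphi$ if necessary, we obtain (ii) from (6). This replacement changes neither (i) nor the supports.

Suppose that (iii) fails for $N$ and $e$. Then there are flares $M_j$ shrinking to $\psi(e)$ and classes $x_j\in H(M_j)$ outside $\varphi H(N)$. The group $H/H(N)$ is torsion-free, since it is the first homology of the orientable surface obtained by replacing $N$ with a disc. So the $x_j$ remain nonzero in $(H'/\varphi H(N))\otimes\mathbb Q$.

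Some functional $\alpha'$ on this space is nonzero on infinitely many $x_j$. To see this, pass to a linearly independent subsequence if their span is infinite-dimensional, and take a suitable coordinate otherwise. Then $\psi(e)\in\operatorname{supp}\alpha'$, while $\alpha$ vanishes on $N$. This contradicts (6).

The same argument applies to $\varphi^{-1}$. Proposition 5.2 now completes the proof. $\square$

## 6. Appendix: smooth structures on symmetric products

The smooth charts on $SP^n(S)$ are given by the elementary symmetric functions of local Klein coordinates, taken separately on disjoint discs. As in [CG26, Section 6], we join two Klein structures by a smooth family. The resulting family of symmetric products need not be proper, so Ehresmann's theorem does not apply. Instead we construct a flow that moves no point across a fixed system of circles.

*Proof of Theorem 2.3.* Every homeomorphism of smooth surfaces is isotopic to a diffeomorphism [Ep66]. So we may assume that the two Klein structures define the same smooth structure on $S$. They are then the conformal classes of Riemannian metrics $g_0$ and $g_1$. Exhaust $S$ by compact subsurfaces $K_i\subset\operatorname{int}K_{i+1}$ and put $C=\bigcup\partial K_i$. This is a locally finite union of disjoint two-sided circles.

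*1) The structures can be made to agree near $C$.* Choose a locally finite family of disjoint annular neighborhoods of the circles. In each annulus, approximate the core by a real-analytic embedded circle for each of the two structures. The analytic parametrizations extend to conformal embeddings $f_0,f_1$ of a thin round annulus, which we choose with the same coorientation. By uniqueness of tubular neighborhoods, an isotopy supported in the given neighborhood takes $f_0$ to $f_1$ on a thinner annulus.

Perform all these isotopies, pull back $g_1$, and move $C$ to the cores of the annuli $f_0$. The two conformal structures now coincide on an open set $O\supset C$.

*2) The family.* Put $g_t=(1-t)g_0+tg_1$. Local isothermal coordinates can be chosen to depend smoothly on $t$ [AB60]. Over $O$ we take them independent of $t$. Their elementary symmetric functions give charts on $SP^n(S)\times[0,1]$.

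These charts are smoothly compatible. Indeed, if $f_t$ is a holomorphic change of coordinates, the power sums of the transformed roots of a polynomial $P$ inside a contour are
$$\frac1{2\pi i}\oint f_t(z)^l\,\frac{P'(z)}{P(z)}\,dz.$$
They are smooth in $t$ and in the coefficients of $P$. The antiholomorphic case differs by a conjugation. We obtain a smooth structure for which the projection to $[0,1]$ is a submersion, and the fiber over $t$ has the smooth structure defined by $g_t$.

*3) The flow.* Write a point $D\in SP^n(S)$ as $D_1+D_2$, where $D_1$ consists of the $j$ points lying on $C$, counted with multiplicity. Near $(D,t)$ there is a smooth projection to $SP^j(O)$ that retains the points close to $D_1$. Call a local vector field lifting $\partial/\partial t$ *adapted* if, near every point $(D,t)$ of its domain, it is tangent to the fibers of this projection.

Adapted fields exist locally. Take a chart formed from $t$-independent coordinate discs around the points of $D_1$ and from discs disjoint from $C$ around the points of $D_2$. The coordinate field $\partial/\partial t$ fixes all points in the first group of discs, so it is adapted throughout the chart. Tangency is a linear condition, so a locally finite partition of unity gives a global adapted field.

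Along an integral curve, near any given time, the points lying on $C$ are stationary and the other points stay off $C$. Hence the number of points in each $K_i$ is constant. Every integral curve therefore remains in a compact set $SP^n(K_i)\times[0,1]$, and so extends over the whole interval in both directions.

The flow gives diffeomorphisms $\Phi_t\colon SP^n(S,g_0)\to SP^n(S,g_t)$ that depend continuously on $t$, with $\Phi_0=\mathrm{id}$. Thus $\Phi_1$ is the required diffeomorphism. $\square$
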